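# The stopping set in quickest detection with social learning is an explicit polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Krishnamurthy's threshold theorem for quickest detection with social learning. Under its hypotheses, stopping can be optimal only after the agents have begun to herd permanently. From then on the belief moves deterministically, so the problem can be solved in closed form. All four parts of the theorem follow from the resulting formula, under fewer assumptions than before.

## 1. Previous results and what is new

The source paper [1] contains several results. I take its main theorem to be **Theorem 5** (label `thm:1`), the single-switching-curve theorem for phase-type change times. It is the paper's culminating structural result and the basis of its algorithms. The paper's first headline result, the cost comparison of Theorem 1, is also proved here, in Section 4.

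**The known proof.** The proof of Theorem 5 in [1] follows Lovejoy's method for partially observed Markov decision processes [2, 3], also presented in [4]. It uses:

- a partition of the belief simplex, obtained from single-crossing properties;
- four total-positivity and monotonicity properties of the social learning filter;
- an invariance hypothesis, called (C2);
- concavity of the value function on one cell of the partition;
- an induction along value iteration, followed by Topkis's theorem.

This is the simplest earlier proof I know, although I could not search the literature.

**What is new.** We replace these tools by the solution of one deterministic recursion. The proof starts from Bellman's equation and uses no lemma of [1] and no external structural theorem. It also gives more:

1. The stopping set is an explicit polytope, so the switching curve is piecewise linear and can be computed exactly.
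2. Hypotheses (C2) and (PH)(ii) of [1] are unnecessary, and (A2) is used only in part (iv).
3. Part (iii), stated in [1] for two states, holds for any number of states.

**Credit.** Herding is due to Banerjee [5] and to Bikhchandani, Hirshleifer and Welch [6]. The paper [1] already notes that actions are uninformative on the herding region, and that this region is invariant when there are two states. The sign argument for part (i) is also from [1]. Writing a value function as a minimum of linear functions goes back at least to Smallwood and Sondik [7]. Identity (6) below is the classical symmetrization behind Chebyshev's sum inequality.

## 2. Model and statement

Vectors are columns and a prime denotes transposition. Let $\Pi$ be the simplex of probability vectors on $\{1,\dots,X\}$, with vertices $e_1,\dots,e_X$.

**State and signals.** A Markov chain $x_k$ has transition matrix $P$. State 1 means that the change has occurred. It is absorbing, and all other states are transient. Agent $k$ privately observes $y_k\in\{1,\dots,Y\}$, with likelihood $B_{iy}$ in state $i$.

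**Local decisions.** Agent $k$ announces the action $a_k\in\{1,2\}$ that minimizes its conditional expected cost $c(x_k,a)$, with ties going to action 2. As in [1, Section II-A], neither $B_{iy}$ nor $c(i,a)$ distinguishes among the pre-change states $i=2,\dots,X$. The public belief $\pi_k$ is the law of $x_k$ given $a_1,\dots,a_k$. Put

$$
\alpha=c(1,2)-c(1,1),\qquad \beta=c(2,1)-c(2,2),\qquad p(\pi)=(P'\pi)(1).
$$

By Bayes' rule, an agent who inherits the belief $\pi$ and observes $y$ chooses action 1 exactly when

$$
\beta B_{2y}\,(1-p(\pi))<\alpha B_{1y}\,p(\pi). \tag{1}
$$

Let $H$ be the set of beliefs satisfying (1) for $y=Y$. This is the set called $\mathcal P_{Y+1}$ in [1].

**Global decisions.** The detector sees only the actions. It pays $d>0$ for each period of delay, and $f_i\ge0$ for stopping in state $i$, where $f_1=0$. The discount factor is $\rho\in[0,1]$. Put

$$
C=de_1-(I-\rho P)f,\qquad\text{so that } C_1=d.
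$$

As in [1], let $V(\pi)$ be the optimal cost minus $f'\pi$. It is bounded and satisfies Bellman's equation

$$
V=\min\{0,Q\},\qquad Q(\pi)=C'\pi+\rho\,\mathbb E[V(\pi_1)\mid\pi_0=\pi]. \tag{2}
$$

The stopping set is $\mathcal S=\{\pi\in\Pi:Q(\pi)\ge0\}$. The optimal policy $\mu^*$ equals 1 (stop) on $\mathcal S$ and 2 (continue) elsewhere.

**Hypotheses.** We keep the names used in [1].

- **(A1)** All $2\times2$ minors of $B$ are nonnegative.
- **(A2)** All $2\times2$ minors of $P$ are nonnegative.
- **(A3)** $C_1\ge C_2\ge\dots\ge C_X$.
- **(S)** $\alpha>0$ and $\beta>0$.
- **(PH)(i)** $C_i<0$ for $i\ge2$.
- **(C3)** Every $\pi\in\Pi$ with $C'\pi=0$ lies in $H$.

The likelihood ratio order is defined by $\tilde\pi\ge_r\pi$ if $\pi(i)\tilde\pi(j)\ge\pi(j)\tilde\pi(i)$ for all $i<j$.

**The formula.** Define

$$
w_n=\sum_{k=0}^{n-1}\rho^kP^kC\qquad(n\ge1).
$$

Thus $w_n'\pi$ is the extra cost of waiting exactly $n$ periods instead of stopping now. Absorption in state 1 gives $P^kC\to d\mathbf 1$, so we may fix $N\ge1$ with $P^NC\ge0$ componentwise. Then $w_N\le w_{N+1}\le\cdots$, and

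$$
F(\pi):=\min_{n\ge1}w_n'\pi=\min_{1\le n\le N}w_n'\pi
$$

is a continuous function.

> **Theorem.** Assume (A1), (S), (PH)(i) and (C3). Then
> $$\mathcal S=\{\pi\in\Pi:\ w_n'\pi\ge0\ \text{ for } n=1,\dots,N\}. \tag{3}$$
> Moreover:
>
> **(i)** $\mu^*(\pi)=2$ for $\pi\notin H$.
>
> **(ii)** $\mathcal S$ is a convex polytope contained in $H$. In particular, its boundary is differentiable almost everywhere.
>
> **(iii)** $\mu^*$ is the optimal policy of the classical detection problem with the same $P,d,f,\rho$ and uniformly distributed observations. For $X=2$ this is the Kolmogorov–Shiryaev problem, discounted if $\rho<1$.
>
> **(iv)** If (A2) and (A3) also hold, then $\tilde\pi\ge_r\pi$ implies $\mu^*(\tilde\pi)\ge\mu^*(\pi)$. The boundary of $\mathcal S$ relative to $\Pi$ meets each segment from $e_1$ or $e_X$ to the opposite facet at most once.

Parts (i)–(iv) contain the corresponding parts of [1, Theorem 5]. Part (i) is printed there with $\mathcal P_1$ in place of $\mathcal P_{Y+1}$. That is a misprint, as the discussion immediately after that theorem shows.

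## 3. Proof

### Step 1. In $H$, the agents herd forever

Let $\pi\in H$, which forces $B_{1Y}>0$. By (A1),

$$
B_{2y}\le B_{2Y}\,B_{1y}/B_{1Y}\qquad\text{for every } y.
$$

If $B_{1y}=0$, then $B_{2y}=0$ too, and $y$ never occurs. Otherwise, multiplying (1) for $Y$ by $B_{1y}/B_{1Y}$ gives (1) for $y$. So the agent chooses action 1 whatever it observes. Its action carries no information, and the next public belief is $P'\pi$.

By (S), inequality (1) is preserved when $p$ increases:

$$
\pi\in H\ \text{ and }\ p(\tilde\pi)\ge p(\pi)\quad\Longrightarrow\quad\tilde\pi\in H. \tag{4}
$$

Since state 1 is absorbing, $p(P'\pi)\ge p(\pi)$. Hence $P'\pi\in H$.

### Step 2. In $H$, we have $Q=F$

By Step 1, equation (2) on the invariant set $H$ reads

$$
Q(\pi)=C'\pi+\rho\min\{0,Q(P'\pi)\}. \tag{5}
$$

Substituting (5) into itself gives, for every $n\ge1$,

$$
Q(\pi)=\min\bigl\{w_1'\pi,\ \dots,\ w_n'\pi,\ \ w_n'\pi+\rho^nQ((P')^n\pi)\bigr\}.
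$$

For $n\ge N$, the minimum of the first $n$ entries is $F(\pi)$. Let $n\to\infty$ and recall that $Q$ is bounded. If $\rho<1$, the last entry is at least $F(\pi)-o(1)$. If $\rho=1$, it tends to $+\infty$, because $P^kC\to d\mathbf 1$. In both cases $Q(\pi)=F(\pi)$.

### Step 3. Outside $H$, both $Q$ and $F$ are negative

Suppose $C'\pi\ge0$. The belief $\pi$ lies on a segment from $e_1$ to some $\bar\pi$ with $\bar\pi(1)=0$, and $C'\bar\pi<0$ by (PH)(i). So some $z$ between $\pi$ and $\bar\pi$ has $C'z=0$, and $z\in H$ by (C3). Since $\pi$ lies between $z$ and $e_1$, and $p(e_1)=1$, we have $p(\pi)\ge p(z)$. By (4), $\pi\in H$.

Thus $C'\pi<0$ outside $H$. Both $Q(\pi)$ and $F(\pi)$ are at most $C'\pi$, because $V\le0$ and $w_1=C$. So both are negative there.

### Formula (3) and parts (i)–(iii)

Steps 2 and 3 give $\mathcal S=\{F\ge0\}\subseteq H$. This proves (3), (i) and (ii).

In the classical problem with uniformly distributed observations, the belief always moves from $\pi$ to $P'\pi$. Its Bellman equation is therefore (5) on all of $\Pi$. By the calculation in Step 2, its stopping set is also $\{F\ge0\}$. This proves (iii).

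### Part (iv)

If $v$ is a nonincreasing vector and $\tilde\pi\ge_r\pi$, then

$$
v'(\pi-\tilde\pi)=\sum_{i<j}(v_i-v_j)\bigl(\pi(i)\tilde\pi(j)-\pi(j)\tilde\pi(i)\bigr)\ge0. \tag{6}
$$

Hypothesis (A2) says that the rows of $P$ increase in the order $\ge_r$. Applying (6) to these rows shows that $Pv$ is nonincreasing whenever $v$ is. By (A3), every $P^kC$ is therefore nonincreasing.

For $\tilde\pi\ge_r\pi$, applying (6) to each term of $w_n$ gives $w_n'(\pi-\tilde\pi)\ge C'(\pi-\tilde\pi)\ge0$. Hence

$$
F(\pi)\ \ge\ F(\tilde\pi)+C'(\pi-\tilde\pi)\ \ge\ F(\tilde\pi). \tag{7}
$$

So $\tilde\pi\in\mathcal S$ implies $\pi\in\mathcal S$, which is the asserted monotonicity.

Finally, $F$ is continuous, so it vanishes on the boundary of $\mathcal S$ relative to $\Pi$. It remains to show that if $F(\pi)=0$, then $F\ne0$ at every point $\tilde\pi=(1-s)\pi+se_j$ with $0<s\le1$ and $j\in\{1,X\}$.

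- For $j=1$, every $w_n(1)$ is at least $d$, so $F(\tilde\pi)\ge sd>0$.
- For $j=X$, we have $\tilde\pi\ge_r\pi$ and $C'\pi\ge F(\pi)=0>C_X$. So (7) gives $F(\tilde\pi)\le-s(C'\pi-C_X)<0$.

Each of the segments in (iv) therefore contains at most one boundary point. $\blacksquare$

## 4. The cost comparison

Theorem 1 of [1] is proved there using concavity, Jensen's inequality and value iteration. It also has a direct proof. The idea is the standard one that a better-informed observer can simulate a less-informed one (Blackwell [8]), and I claim no novelty for it.

> **Proposition** ([1, Theorem 1]). For any finite set of local actions and any prior, the optimal cost of classical quickest detection is at most the optimal cost under social learning. None of the six named hypotheses of Section 2 is needed.

*Proof.* Both detectors minimize

$$
\mathbb E\Bigl[\,d\sum_{0\le k<\tau}\rho^k\mathbf 1\{x_k=1\}+\rho^\tau f_{x_\tau}\mathbf 1\{\tau<\infty\}\Bigr].
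$$

Conditioning each term on the detector's information gives the belief-based costs of [1]. The classical detector may use any stopping time $\tau$ of the signals $(y_k)$, and the social detector any stopping time of the actions $(a_k)$.

Fix the prior. The pair $(a_k,\pi_k)$ is a function of $(\pi_{k-1},y_k)$, so $a_1,\dots,a_k$ are functions of $y_1,\dots,y_k$. Every stopping time of the actions is thus a stopping time of the signals. The classical detector minimizes the same quantity over a larger set. $\blacksquare$

## 5. Remarks

**Two states.** For $X=2$ we have $PC\ge C$, and hence $P^kC\ge C$ for all $k$. The first inequality in (3) then implies all the others, so

$$
\mathcal S=\Bigl\{\pi:\ \pi(2)\le\frac{d}{d+f_2(1-\rho P_{22})}\Bigr\}.
$$

**More states.** In general the first inequality does not suffice. Example 2 of [1, Section VII], with the matrix $P^{(4)}$, has

$$
w_1=(1.5,\,-1.775,\,-5.425)',\qquad w_2=(2.85,\,-4.556,\,-8.681875)'.
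$$

At $\pi=(0.6,0.4,0)'$ we get $w_1'\pi=0.19>0$ but $w_2'\pi=-0.1124<0$.

**Scope.** This note proves Theorems 5 and 1 of [1] in full, including the undiscounted case. It makes no claim about that paper's other theorems. In particular, the argument in [1] is also used for a separate adaptive-sensing model (its Theorem 8). Observations remain informative in that model, so formula (3) is not asserted for it.
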